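\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Mixtures of hubs and regular graphs maximize the variability of random neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textit{Wainrib and Galtier found that regular graphs maximize the variability of a random neural network, assuming uncorrelated degrees and expanding near the onset of activity. We solve the maximization problem without either restriction. For a class of sigmoids containing tanh and erf, and in the limit of large degrees, we compute the largest variability of a directed graph with given gain and given imbalance between in- and out-degrees. It is reached asymptotically by the union of a regular graph and a hub-and-spoke graph. Among undirected graphs, the regular ones are optimal if and only if the gain is at least a critical value, at which their variability lies between $1/2$ and $3/5$ for every sigmoid in the class. When out-degrees are constant, regular graphs are optimal at every gain and every time. For Gaussian weights this remains true on locally tree-like graphs of finite degree.}
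\end{abstract}

\section{Introduction}

Large networks of non-linear units serve as models of cortical circuits \cite{scs}, as computing reservoirs \cite{jaeger} and as supports for epidemics \cite{psv}. In each case the collective activity depends on how the connections are laid out. This leads to a design question: given a number of connections, which graph produces the most activity?

For neural networks with centered random weights, the question was raised by Wainrib and Galtier \cite{wg}, who measured activity by the variance of the neurons' states, or \emph{variability}. They derived a heterogeneous mean-field equation for dense graphs with uncorrelated degrees. Expanding it near the order-disorder transition, they concluded that regular graphs are the best, and they supported this by simulations away from the transition. They left open the case of degrees of order one.

Mean-field theory has since been extended to structured variances \cite{ass,arvs} and to sparse directed graphs \cite{metz}, and rigorous results now exist for iterations with a variance profile \cite{han,ghn}. On undirected configuration graphs, Zenari et al.\ \cite{zenari} show that heterogeneity lowers the critical gain, which indicates that regular graphs are not always the best. These works describe the dynamics on a given ensemble and do not maximize over graphs. The closest optimization results known to us concern the SIS epidemic. Kooij et al.\ \cite{kooij} compare regular and complete bipartite graphs and observe that the ranking of networks depends on the infection rate. Pan et al.\ \cite{pan} find the optimal degree distribution of an annealed network, whose structure is determined by that distribution.

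In this paper we maximize over the graph itself, with any degree correlations, communities or short cycles. We obtain the exact maximum $\Gamma(g,\beta)$ in terms of the gain $g$ and of the imbalance $\beta\in[0,1]$ between in- and out-degrees. Let $F(v)$ be the output variance of a neuron with centered Gaussian input of variance $v$, and let $R(g)$ be the variability of a regular graph. For undirected graphs the answer is
\begin{equation}\label{eq:main}
\Gamma(g,0)=\begin{cases}
F(g/2), & g\le g_- \quad\text{(hubs and spokes)},\\
\mu_*+M_*g, & g_-\le g\le g_+ \quad\text{(coexistence)},\\
R(g), & g\ge g_+ \quad\text{(regular graphs)},
\end{cases}
\end{equation}
where the middle piece is the common tangent to the other two. We also prove the conclusion of \cite{wg} for uncorrelated degrees at all gains, and extend it to finite degrees.

Section \ref{sec:mf} defines the model, justifies the mean-field equations and solves the maximization problem. Section \ref{sec:sparse} treats uncorrelated and sparse networks and discusses the scope of the results.

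\section{Mean-field theory on arbitrary graphs}\label{sec:mf}

\subsection{Model}

Let $G$ be a directed graph with $n$ nodes, a non-empty edge set $E$, and degrees $d_i^{\rm in}$, $d_i^{\rm out}$. The edge $j\to i$ carries a weight $J_{ij}=\sqrt\eps\,\xi_{ij}$, drawn once and for all. The $\xi_{ij}$ are independent and centered, with variance one and $\E|\xi_{ij}|^p\le C_p$ for every $p$. An undirected edge stands for two opposite edges with independent weights. From a deterministic state $x(0)\in[-1,1]^n$, the network evolves by
\begin{equation}\label{eq:NN}
x_i(t+1)=S\Big(\sum_{j\to i}J_{ij}x_j(t)\Big).
\end{equation}
Its variability over $T$ steps is
\[
\hat\gamma_T^2=\frac1{nT}\sum_{t=1}^T\sum_{i=1}^n x_i(t)^2 .
\]
The rescaled in-degrees, the gain and the imbalance are
\[
k_i=\eps d_i^{\rm in},\qquad g=\frac{\eps|E|}{n},\qquad
\beta=\frac1{|E|}\sum_i\big(d_i^{\rm out}-d_i^{\rm in}\big)_+ .
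\]
We call $G$ \emph{regular} if all in-degrees are equal, and \emph{balanced} if $\beta=0$. Undirected graphs are balanced. The scaling of \cite{wg} is $\eps=\sigma^2/n$. There $k_i\le\sigma^2$ and $g=\sigma^2\langle\alpha\rangle$, where $\langle\alpha\rangle=|E|/n^2$ is the edge density.

The sigmoid $S$ is odd, $C^1$, increasing, concave on $[0,\infty)$, and has $S'(0)=1$. We assume throughout that
\begin{equation}\label{eq:S}
1-S(x)^2=\int e^{-sx^2}\rho(ds)\quad\text{for a probability measure $\rho$ on $(0,\infty)$.}
\end{equation}
This holds whenever $S(\infty)=1$ and $u\mapsto S'(\sqrt u)$ is completely monotone. Indeed, the derivative of $S(\sqrt u)^2$ is $S'(\sqrt u)\int_0^1S'(\theta\sqrt u)\,d\theta$, which is then completely monotone, and Bernstein's theorem gives \eqref{eq:S}. The criterion applies directly to $\mathrm{erf}(\sqrt\pi x/2)$, $\frac2\pi\arctan(\pi x/2)$ and $x/\sqrt{1+x^2}$. It applies to $\tanh$ because
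\[
\tanh'(\sqrt u)=\prod_{m\ge1}\Big(1+\frac{4u}{(2m-1)^2\pi^2}\Big)^{-2}.
\]

\subsection{General mean-field equations}

With $Z$ a standard Gaussian variable, put
\begin{equation}\label{eq:F}
F(v)=\E S(\sqrt vZ)^2=1-\int(1+2sv)^{-1/2}\rho(ds).
\end{equation}
This is an increasing, strictly concave bijection from $[0,\infty)$ to $[0,1)$, smooth for $v>0$, with $F'(0)=1$. The mean-field equations on $G$ and the mean-field variability are
\begin{equation}\label{eq:MF}
q_i(t+1)=F\Big(\eps\sum_{j\to i}q_j(t)\Big),\quad q_i(0)=x_i(0)^2,
\qquad \gamma_T^2=\frac1{nT}\sum_{t=1}^T\sum_iq_i(t).
\end{equation}
On a regular graph started from $x_i(0)=\pm1$, each $q_i(t)$ decreases to $R(g)$, the largest solution of $R=F(gR)$. It is positive exactly when $g>1$.

Equations of this type are known \cite{ass,arvs,han,ghn}. We need them to hold uniformly over graphs, so we include a proof. It removes nodes recursively, in the spirit of the leave-$k$-out method of \cite{han}.

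\begin{proposition}\label{prop:mf}
Fix $K$ and $T$. As $\eps\to0$ and $n\to\infty$, we have $\E(\hat\gamma_T^2-\gamma_T^2)^2\to0$, uniformly over initial states and over directed graphs with $\max_ik_i\le K$.
\end{proposition}

\begin{proof}
For a set $I$ of nodes and $y\in[-1,1]^{I\times\{0,\dots,T\}}$, let $x^{I,y}$ be the trajectory in which the nodes of $I$ are forced to follow $y$ and the others obey \eqref{eq:NN}. It does not depend on the rows of $J$ indexed by $I$. Put $h_i^{I,y}(t)=\sum_{j\to i}J_{ij}x_j^{I,y}(t)$. Write $X\prec\eps^c$ if $\mathbb P(|X|>\eps^{c-\delta})\le C\eps^p$ for all $\delta,p>0$, with $C$ depending only on $\delta,p,K,T,|I|$ and the moment bounds. We claim that for all $I$ and $t\le T$,
\begin{align*}
(\mathrm a_t)&\qquad \sup_y|x_j^{I,y}(t)-x_j^{I,0}(t)|\prec\sqrt\eps\qquad(j\notin I),\\
(\mathrm b_t)&\qquad \sup_y|h_i^{I,y}(t)-h_i^{I,0}(t)|\prec\sqrt\eps\qquad(i\in I).
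\end{align*}

Statement $(\mathrm a_0)$ is trivial. Assume $(\mathrm a_t)$ and fix $y$. The difference in $(\mathrm b_t)$ is $\sqrt\eps\sum_{j\to i}\xi_{ij}c_j$, with $c$ independent of row $i$. A union bound over the at most $K/\eps$ inputs gives $\sum_{j\to i}c_j^2\prec1$. By the Marcinkiewicz--Zygmund inequality, the $p$-th absolute moment of $\sum\xi_{ij}c_j$ given $c$ is at most $C(\sum c_j^2)^{p/2}$. So the difference is $\prec\sqrt\eps$ for each $y$. Only polynomially many weights (in $1/\eps$) lie within $T+1$ steps upstream of $i$. They are all at most $1$ in modulus, except with probability $O(\eps^p)$ for every $p$. In that case $y\mapsto h_i^{I,y}(t)$ is $(1+K/\eps)^{T+1}$-Lipschitz for the supremum norm. A union bound over a grid of mesh $\eps^{T+2}$, which has polynomially many points, proves $(\mathrm b_t)$.

For $j\notin I$, forcing $j$ to follow its own trajectory in $x^{I,y}$ changes nothing. Hence $(\mathrm b_t)$ for $I\cup\{j\}$ gives
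\[
\sup_y\big|x_j^{I,y}(t+1)-S\big(h_j^{I\cup\{j\},0}(t)\big)\big|\prec\sqrt\eps .
\]
This implies $(\mathrm a_{t+1})$, and the claim follows.

Now let $\Delta_i(t)=x_i(t)^2-q_i(t)$, and let $e_t$ be the supremum of $|\E\Delta_i(t)\Delta_{i'}(t)|$ over the allowed graphs, initial states and $i\ne i'$. Clearly $e_0=0$. Suppose that $e_t\to0$, and take $I=\{i,i'\}$. We have
\[
\E\Big(\eps\sum_{j\to i}\Delta_j(t)\Big)^2\le K^2e_t+K\eps\to0 .
\]
The true trajectory is $x^{I,y}$ for a random $y$. So by $(\mathrm a_t)$, the quantity $\tilde v_i=\eps\sum_{j\to i}x_j^{I,0}(t)^2$ differs from $\eps\sum_{j\to i}q_j(t)$ by $o(1)$ in $L^1$. By $(\mathrm b_t)$, the quantity $X_i=S(h_i^{I,0}(t))^2$ differs from $x_i(t+1)^2$ by $o(1)$ in $L^1$. The same holds for $i'$.

Given the rows outside $I$, the variables $X_i$ and $X_{i'}$ are independent. A sum of independent centered variables $\zeta_j$ with total variance $v$ is within Wasserstein distance $C\sum\E|\zeta_j|^3/v$ of $N(0,v)$ \cite{cgs}. The conditional mean of $X_i$ is therefore $F(\tilde v_i)+O(\sqrt\eps)$, which is $q_i(t+1)+o(1)$ in $L^1$. Thus $e_{t+1}\to0$. Finally, $\E(n^{-1}\sum_i\Delta_i(t))^2\le e_t+1/n$.
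\end{proof}

The same argument with $S$ in place of $S^2$ gives $\E x_i(t)x_{i'}(t)\to0$ for $t\ge1$. Subtracting the population mean in $\hat\gamma_T^2$, as is done in \cite{wg}, thus makes no difference in the limit.

\subsection{Maximal variability}

Let $V=F^{-1}$, so that $V(x)$ is the input variance needed to sustain an activity $x$, and let $P=V'/V$. The optimization rests on one differential inequality.

\begin{lemma}\label{lem:V}
On $(0,1)$,
\[
(1-x)V''\ge3V',\qquad V'\ge(1-x)^{-3},\qquad
P\ge\frac{2}{x(1-x)(2-x)}>\frac1{x(1-x)} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:F}, $F'=\int s(1+2sv)^{-3/2}d\rho$ and $-F''=3\int s^2(1+2sv)^{-5/2}d\rho$. The Cauchy--Schwarz inequality gives $-(1-F)F''\ge3F'^2$. Since $V''/V'=-F''/F'^2$, this is the first claim. It says that $(1-x)^3V'$ is non-decreasing. With $V'(0)=1$ we get the second claim. The third follows from
\[
V(x)\le(1-x)^3V'(x)\int_0^x\frac{dy}{(1-y)^3}=\tfrac12x(1-x)(2-x)V'(x).\qedhere
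\]
\end{proof}

Fix a multiplier $\mu\in(0,1)$. Define a continuous function on $[0,1]$ by
\[
A(x)=\frac{x-\mu}{V(x)}\quad\text{for }\mu<x<1,\qquad A(x)=0\quad\text{otherwise.}
\]
By \eqref{eq:MF},
\begin{equation}\label{eq:edge}
q_i(t)-\mu\le V(q_i(t))\,A(q_i(t))=\eps\sum_{j\to i}q_j(t-1)\,A(q_i(t)).
\end{equation}
The total activity in excess of $\mu$ is thus bounded by a sum over edges, in which an edge from activity $y$ to activity $z$ earns $yA(z)$. Set
\[
H(\mu)=\max_xA(x),\qquad D(\mu)=\max_xxA(x),\qquad M(\mu)=\max\{H/2,D\},
\]
and note that $M\le H\le1$. Here $H$ is the best yield of an edge leaving a saturated hub. The yield drops to $H/2$ if each such edge is matched by a return edge. The best yield of an edge in a regular graph is $D$. We will show that no balanced structure yields more than $M$ per edge.

On $(\mu,1)$ put $\ell=-A'/A=P-1/(x-\mu)$. Using Lemma \ref{lem:V},
\begin{equation}\label{eq:ell}
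\ell'=\frac{V''}{V}-2P\ell+\ell^2\ \ge\ P\Big(\frac3{1-x}-2\ell\Big)+\ell^2 .
\end{equation}
If $U$ is positive and strictly convex, the derivative of $(x-\mu)/U$ has the sign of $U-(x-\mu)U'$, which is strictly decreasing for $x>\mu$. Taking $U=V$, we see that $A$ has a unique maximizer $a=a(\mu)$, and that $\ell<0$ before $a$ and $\ell>0$ after $a$. We may also take $U=(1-x)V$, since then $U''=(1-x)V''-2V'>0$. This gives
\begin{equation}\label{eq:prop}
\ell(z)\le\frac1{1-z}\quad\Longrightarrow\quad\ell(x)\le\frac1{1-x}\ \text{ for all }x\in(\mu,z].
\end{equation}

\begin{lemma}\label{lem:two}
Every maximizer of $\Phi(y,z)=zA(y)+yA(z)$ on $[0,1]^2$ has $y=z$ or $\max(y,z)=1$. Consequently $\max\Phi=2M$.
\end{lemma}

\begin{proof}
Suppose that a maximizer has $y<z<1$. Then $y\ge a$, since otherwise replacing $y$ by $a$ would increase $\Phi$. So $(y,z)$ is a critical point in $(\mu,1)^2$:
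\[
zA'(y)+A(z)=0,\qquad yA'(z)+A(y)=0 .
\]
It follows that $Q(x)=A(x)^2\ell(x)/x$ takes the same value, $A(y)A(z)/(yz)$, at $y$ and at $z$.

On the other hand, $\Phi(y,z)\ge\Phi(y,1)=A(y)$ gives
\[
\ell(z)=\frac{A(y)}{yA(z)}\le\frac1{1-z}.
\]
By \eqref{eq:prop}, $0\le\ell\le1/(1-x)$ on $[y,z]$. On this interval, \eqref{eq:ell} and Lemma \ref{lem:V} yield
\[
\frac{xQ'}{A^2}=\ell'-2\ell^2-\frac\ell x
\ge P\Big(\frac3{1-x}-2\ell\Big)-\ell^2-\frac\ell x
\ge\frac1{1-x}\Big(P-\frac1{x(1-x)}\Big)>0 .
\]
This contradicts $Q(y)=Q(z)$. The maximum of $\Phi$ is $2D$ on the diagonal and $H$ on the sides $y=1$ and $z=1$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $y_0,\dots,y_L\in[0,1]$ with $L\ge1$. Let $b_1\le\dots\le b_L$ be the numbers $\max(y_l,a)$, $1\le l\le L$, in increasing order. For every permutation $\pi$ of $\{1,\dots,L\}$,
\begin{equation}\label{eq:cycle}
\sum_{l=1}^Ly_{\pi(l)}A(y_l)\le\frac12\sum_{l=1}^L\Phi(b_l,b_{L+1-l})\le LM .
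\end{equation}
Moreover,
\begin{equation}\label{eq:path}
\sum_{l=1}^Ly_{l-1}A(y_l)\le H+(L-1)M .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $y_l$ by $\max(y_l,a)$ decreases neither $y_l$ nor $A(y_l)$. Since $A$ decreases on $[a,1]$, the rearrangement inequality bounds the left side of \eqref{eq:cycle} by $\sum_lb_{L+1-l}A(b_l)$. This equals the middle term, and Lemma \ref{lem:two} gives the last inequality.

For $L=1$, \eqref{eq:path} is clear. For $L\ge2$, its first and last terms add up to at most
\[
A(y_1)+y_{L-1}H\le H+y_{L-1}A(y_1),
\]
because $(1-y_{L-1})(H-A(y_1))\ge0$. The term $y_{L-1}A(y_1)$ and the remaining terms form a cyclic sum over $y_1,\dots,y_{L-1}$. By \eqref{eq:cycle} that sum is at most $(L-1)M$.
\end{proof}

We can now bound the variability of any graph. Define
\begin{equation}\label{eq:Gamma}
\Gamma(g,\beta)=\inf_{0<\mu<1}\Psi(\mu),\qquad
\Psi(\mu)=\mu+g\beta H(\mu)+g(1-\beta)M(\mu).
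\end{equation}

\begin{theorem}\label{thm:upper}
For every directed graph, every initial state and every $T\ge1$,
\[
\gamma_T^2\le\Gamma(g,\beta)+\frac g{2T}.
\]
In particular, every fixed point of \eqref{eq:MF} has mean at most $\Gamma(g,\beta)$. In the limit of Proposition \ref{prop:mf}, for each $\delta>0$, the network \eqref{eq:NN} satisfies $\hat\gamma_T^2\le\Gamma(g,\beta)+g/(2T)+\delta$ with probability tending to one.
\end{theorem}

\begin{proof}
Consider the acyclic graph with vertices $(i,t)$, $0\le t\le T$, and an edge $(j,t-1)\to(i,t)$ whenever $j\to i$. Give $(i,t)$ the value $q_i(t)$. At each vertex, pair as many incoming edges as possible with outgoing edges. This splits the $T|E|$ edges into paths, one for each unpaired outgoing edge. There are therefore $|E|+(T-1)\beta|E|$ paths. Sum \eqref{eq:edge} over $i$ and $1\le t\le T$, and apply \eqref{eq:path} to each path:
\[
nT(\gamma_T^2-\mu)\le\eps|E|\Big[TM+\big(1+(T-1)\beta\big)(H-M)\Big].
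\]
Since $0\le H-M\le1/2$, this gives $\gamma_T^2\le\Psi(\mu)+g/(2T)$ for every $\mu$. For a fixed point, let $T\to\infty$. The last claim follows from Proposition \ref{prop:mf}.
\end{proof}

\subsection{Phase transition}

To identify the optimal graphs, we must decide which of $H/2$ and $D$ is larger.

\begin{lemma}\label{lem:cross}
There is a unique $\mu_*\in(0,1)$ at which $D=H/2$. We have $D<H/2$ below $\mu_*$ and $D>H/2$ above it. For $\mu\ge\mu_*$, the function $xA(x)$ has a unique maximizer $r=r(\mu)$. The values $a_*=a(\mu_*)$ and $r_*=r(\mu_*)$ satisfy $a_*<1/2<r_*<3/5$.
\end{lemma}

\begin{proof}
Any maximizer $r$ of $xA(x)$ has $\ell(r)=1/r>0$. Hence $r>a$, and
\begin{equation}\label{eq:sandwich}
a<D/H<r .
\end{equation}
The functions $H$ and $D$ are positive and are suprema of affine functions of $\mu$. They are therefore convex and locally Lipschitz, and they are differentiable wherever the maximizer is unique. At points of differentiability,
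\begin{equation}\label{eq:der}
H'=-\frac1{V(a)}=-\frac H{a-\mu},\qquad D'=-\frac r{V(r)}=-\frac D{r-\mu}.
\end{equation}
Thus $\log(D/H)$ has positive derivative almost everywhere, and $D/H$ is strictly increasing. For $\mu\ge1/2$ we have $D/H>a>1/2$. As $\mu\to0$ we have $H\to1$, while $D\le1/4$ because Lemma \ref{lem:V} gives $V(x)\ge x/(1-x)$. This proves the claims on $\mu_*$.

For $\mu\ge\mu_*$, every maximizer $r$ exceeds $1/2$ by \eqref{eq:sandwich}. By \eqref{eq:ell}, the function $\ell(x)-1/x$ has positive derivative at each of its zeros with $x\ge1/2$. It therefore has only one such zero, and $r$ is unique.

At $\mu=\mu_*$, \eqref{eq:sandwich} gives $a_*<1/2<r_*$. On $[1/2,r_*]$ we have $0<\ell\le1/x\le2$, and $P\ge5$ by Lemma \ref{lem:V}. So \eqref{eq:ell} gives $\ell'\ge10(3-\ell)$ there. If $r_*\ge3/5$, integration yields $\ell(3/5)\ge3(1-e^{-1})>5/3$, which contradicts $\ell\le1/x$.
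\end{proof}

Define
\[
g_-=2V(a_*),\qquad g_+=V(r_*)/r_*,\qquad M_*=M(\mu_*).
\]
Then $F(g_-/2)=a_*=\mu_*+M_*g_-$ and $R(g_+)=r_*=\mu_*+M_*g_+$, so $g_-<g_+$. By the definitions of $H$ and $D$, the line $\mu_*+M_*g$ lies above both $F(g/2)$ and $R(g)$. It is therefore their common tangent.

\begin{theorem}\label{thm:sharp}
Let $g>0$ and $\beta\in[0,1]$.
\begin{enumerate}
\item[(i)] The bound $\Gamma(g,\beta)$ is sharp. For each $\delta>0$ there is $\sigma$ such that, for $\eps=\sigma^2/n$ and all large $n$, some graph on $n$ nodes has gain and imbalance within $\delta$ of $g$ and $\beta$, and has $\gamma_T^2\ge\Gamma(g,\beta)-\delta$ for all $T$ when $x_i(0)=\pm1$. If $\beta=0$, this graph is undirected.
\item[(ii)] $\Gamma(g,0)$ is given by \eqref{eq:main}, and $\Gamma(g,1)=F(g)$.
\item[(iii)] Regular graphs are optimal, that is $R(g)=\Gamma(g,\beta)$, if and only if $\beta=0$ and $g\ge g_+$. Moreover $1/2<R(g_+)<3/5$.
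\item[(iv)] Let $g>g_+$. If a sequence of balanced graphs has gains tending to $g$, horizons $T\to\infty$ and $\gamma_T^2\to R(g)$, then it is asymptotically regular: $\frac1n\sum_i|k_i-g|\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The optimal multiplier.} From $\ell(a)=0$ we get $\mu=a-1/P(a)$, so $a^2<\mu<a$ by Lemma \ref{lem:V}. By \eqref{eq:der}, $\Psi'\to-\infty$ as $\mu\to0$ and $\Psi'\to1$ as $\mu\to1$. The convex function $\Psi$ thus has a minimizer $\mu\in(0,1)$. Put $u=V(a)$ and, if $\mu\ge\mu_*$, put $\kappa=V(r)/r$. Then $a=F(u)$ and $r=R(\kappa)$. Since $0$ is a subgradient of $\Psi$ at $\mu$,
\begin{equation}\label{eq:stat}
1=\frac{g\beta}u+g(1-\beta)\Big(\frac{1-\theta}{2u}+\frac\theta\kappa\Big)
\end{equation}
for some $\theta\in[0,1]$, with $\theta=0$ if $\mu<\mu_*$ and $\theta=1$ if $\mu>\mu_*$. When $\theta=0$, terms involving $r$ or $\kappa$ are omitted. Let $m=g(1-\beta)\theta/\kappa$. Then \eqref{eq:stat} reads
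\[
(1-m)u=g\beta+\tfrac12g(1-\beta)(1-\theta),
\]
so $m\in[0,1]$. Using $a=\mu+uH$, $r=\mu+\kappa D$ and $M=\theta D+(1-\theta)H/2$, we obtain
\begin{equation}\label{eq:primal}
\Gamma(g,\beta)=mR(\kappa)+(1-m)F(u).
\end{equation}

\emph{(i)} If $m=1$, then $\beta=0$ and $\kappa=g$, and an undirected regular graph suffices. Otherwise define $u'\in[0,u]$ by $(1-m)u'=\frac12g(1-\beta)(1-\theta)$. Fix a small $\eta>0$, write $n=(1+\eta^2)N$, and form three groups of nodes.
\begin{itemize}
\item $mN$ nodes form a separate undirected regular graph of degree $\kappa/\eps$.
\item $\eta^2N$ hubs form an undirected regular graph of degree $1/(\eta\eps)$.
\item Each of $(1-m)N$ spokes receives $u/\eps$ edges from the hubs and sends $u'/\eps$ edges to them. These edges are spread evenly over the hubs. If $\beta=0$, then $u'=u$ and we take them reciprocal.
\end{itemize}
For $\sigma$ large, all these degrees are smaller than the relevant group sizes. Rounding has a vanishing effect as $n\to\infty$. Since $m\kappa+(1-m)(u+u')=g$ and $(1-m)(u-u')=g\beta$, the gain is $(g+\eta)/(1+\eta^2)$ and the imbalance is $g\beta/(g+\eta)$.

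The recursion \eqref{eq:MF} is monotone and starts from $q_i(0)=1$. So at all times $q_i\ge R(\kappa)$ in the first group, $q_i\ge R(1/\eta)$ at the hubs, and $q_i\ge F(uR(1/\eta))$ at the spokes. As $\eta\to0$ we have $R(1/\eta)\to1$, and (i) follows from \eqref{eq:primal}.

\emph{(ii)} By \eqref{eq:der} and convexity, $u$ and $\kappa$ are non-decreasing in $\mu$. Let $\beta=0$. If $\mu<\mu_*$, then \eqref{eq:stat} gives $g=2u\le g_-$, and $\Gamma=F(g/2)$. If $\mu>\mu_*$, it gives $g=\kappa\ge g_+$, and $\Gamma=R(g)$. If $\mu=\mu_*$, it gives $1/g=(1-\theta)/g_-+\theta/g_+$, so $g\in[g_-,g_+]$ and $\Gamma=\mu_*+M_*g$. The formulas agree at $g_\pm$, which proves \eqref{eq:main}. If $\beta=1$, then $m=0$ and $u=g$.

\emph{(iii)} We have $R(g)\le\mu+gD\le\Psi(\mu)$. The first inequality is strict for $g\le1$. For $g>1$ it follows from $g=V(R)/R$, with equality only if $R(g)$ maximizes $xA(x)$. Since $D<H$, the second is an equality only if $\beta=0$ and $\mu\ge\mu_*$. Equality in both thus forces $\beta=0$ and $g=\kappa\ge g_+$. The converse is contained in (ii), and $R(g_+)=r_*$ was bounded in Lemma \ref{lem:cross}.

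\emph{(iv)} Take the minimizer $\mu$ for $(g,0)$. Then $\mu>\mu_*$ and $r=R(g)=\mu+gM$. By Lemmas \ref{lem:two} and \ref{lem:cross}, $(r,r)$ is the only maximizer of $\Phi$.

Average \eqref{eq:edge} over $i$ and $1\le t\le T$, and replace $q_j(0)$ by $q_j(T)$ on the right, at a cost $O(1/T)$. Because the graph is balanced, the source values of the $L=T|E|$ edges are now a permutation of their target values $y_1,\dots,y_L$. By \eqref{eq:cycle} and $\gamma_T^2\to\mu+gM$, the average of $2M-\Phi(b_l,b_{L+1-l})$ tends to zero. By compactness, so does the average of $|b_l-r|$. Since $r>a$, so does the average of $|y_l-r|$.

Write $\langle\cdot\rangle$ for the average over $i$ and $1\le t\le T$. We have shown that $\langle k_i|q_i(t)-r|\rangle\to0$. Using balance again,
\[
\big\langle|V(q_i(t))-k_ir|\big\rangle\le\big\langle k_i|q_i(t-1)-r|\big\rangle\to0 .
\]
For small $\delta>0$, let $\chi$ be the indicator of $|q_i(t)-r|\le\delta$. Since $V(r)=gr$, the last two limits give $\langle|k_i-g\chi|\rangle\le C\delta+o(1)$, with $C$ independent of $\delta$. As $\langle k_i\rangle\to g$, it follows that $g\langle1-\chi\rangle\le C\delta+o(1)$. Hence $\langle|k_i-g|\rangle\le2C\delta+o(1)$, and we let $\delta\to0$.
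\end{proof}

The graphs in (i) have $k_i\le\sigma^2$, so by Proposition \ref{prop:mf} the bound is also sharp for the network \eqref{eq:NN}. Part (iii) gives
\[
3\le2V(1/2)<g_+<\tfrac53V(3/5),
\]
where the first inequality comes from $V'\ge(1-x)^{-3}$. For every sigmoid in our class, regular graphs are therefore beaten by other undirected graphs at all gains up to three times the onset of activity. For $S(x)=\mathrm{erf}(\sqrt\pi x/2)$ one has $F(v)=\frac2\pi\arcsin\frac{\pi v}{2+\pi v}$ \cite{wg}, and the bounds become
\[
3.07<\frac{4(1+\sqrt2)}\pi<g_+<\frac{10(2+\sqrt5)}{3\pi}<4.5 .
\]

\section{Uncorrelated and sparse networks}\label{sec:sparse}

\subsection{Optimality of regular graphs}

Hubs help because they are both very active and widely read. This is impossible when all out-degrees are equal. In that case, Jensen's inequality shows that $\bar q(t)=\frac1n\sum_iq_i(t)$ satisfies
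\[
\bar q(t+1)\le F\Big(\frac\eps n\sum_jd_j^{\rm out}q_j(t)\Big)=F\big(g\bar q(t)\big),
\]
with equality for a regular graph and constant $q_i(0)$. Since $F$ is increasing, regular graphs are then optimal at every gain and every time, whatever the wiring. The same step applies to the equation $\gamma^2(t+1)=\int F(\sigma^2\alpha\gamma^2(t))\,p(d\alpha)$ of \cite{wg}, where $p$ is the law of $d_i^{\rm in}/n$.

At finite degree the inputs are no longer Gaussian, and the theory involves whole distributions \cite{metz}. We show that concavity survives at the level of logarithmic Laplace transforms.

In this subsection the weights are independent copies of $\sqrt W Z$, where $W\ge0$ is any random variable independent of $Z$. This includes Gaussian, Laplace and Student weights of any scale. We take $x_i(0)=\pm1$. Call a node $i$ \emph{tree-like to depth $t$} if distinct directed walks of length at most $t$ ending at $i$ start from distinct nodes. Let $\tau_t$ be the fraction of nodes that are not. Let $R_d(t)$ be the value of $\E x(t)^2$ at the root of the tree in which each node has $d$ inputs.

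\begin{theorem}\label{thm:sparse}
If all out-degrees of $G$ equal $d$, then for every $t$,
\[
\frac1n\sum_i\E x_i(t)^2\le R_d(t)+\tau_t .
\]
If $G$ is also regular, the left side is at least $R_d(t)-\tau_t$. At the root of a Galton--Watson tree whose nodes have on average $d$ inputs, $\E x(t)^2\le R_d(t)$.
\end{theorem}

The last statement covers sparse configuration graphs with independent in- and out-degrees, whose upstream neighborhoods converge to such trees.

\begin{proof}
Unfold $G$ into the tree of walks ending at $i$, with independent weights, and let $Y_i(t)\in[0,1]$ be the squared activity at its root. If $i$ is tree-like to depth $t$, then $Y_i(t)$ has the law of $x_i(t)^2$. For regular $G$ we have $\E Y_i(t)=R_d(t)$, which gives the lower bound. For the upper bound it suffices to prove $\frac1n\sum_i\E Y_i(t)\le R_d(t)$.

Conditioning on the subtrees and on the variables $W_j$ shows that
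\[
Y_i(t+1)\overset{\rm law}=S\Big(Z\big(\textstyle\sum_{j\to i}W_jY_j(t)\big)^{1/2}\Big)^2,
\]
with all variables on the right independent. By \eqref{eq:S}, for $s\ge0$ the function
\[
e^{-sS(x)^2}=e^{-s}\sum_{m\ge0}\frac{s^m}{m!}\big(1-S(x)^2\big)^m
\]
is a mixture of the functions $e^{-wx^2}$, $w\ge0$. Hence there is a probability measure $\nu_s$ on $[0,\infty)$ with $\E e^{-sS(Z\sqrt v)^2}=\int e^{-wv}\nu_s(dw)$ for all $v\ge0$.

The functions $\Lambda_i^t(s)=-\log\E e^{-sY_i(t)}$ therefore satisfy
\[
\Lambda_i^{t+1}=\mathcal F\Big(\sum_{j\to i}\mathcal W\Lambda_j^t\Big),\qquad\Lambda_i^0(s)=s,
\]
where
\[
(\mathcal W\Lambda)(w)=-\log\E e^{-\Lambda(wW)},\qquad
(\mathcal F\Lambda)(s)=-\log\int e^{-\Lambda(w)}\nu_s(dw).
\]
Both operators are increasing in $\Lambda$, and both are concave in $\Lambda$ by H\"older's inequality. Each $j$ occurs in exactly $d$ of the sums, so the average $\bar\Lambda^t=\frac1n\sum_i\Lambda_i^t$ obeys
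\[
\bar\Lambda^{t+1}\le\mathcal F\Big(\frac dn\sum_j\mathcal W\Lambda_j^t\Big)\le\mathcal F\big(d\,\mathcal W\bar\Lambda^t\big).
\]
On the regular tree, $\Lambda_{\rm reg}^{t+1}=\mathcal F(d\,\mathcal W\Lambda_{\rm reg}^t)$. By induction, $\bar\Lambda^t(s)\le\Lambda^t_{\rm reg}(s)$. Dividing by $s$ and letting $s\to0$ gives the inequality between the means.

For a Galton--Watson tree, define $\Lambda^t$ conditionally on the tree and let $\bar\Lambda^t$ be its expectation. The subtrees are independent of the number of inputs of the root, so the same inequalities hold. The limit $s\to0$ is justified by $0\le\Lambda^t(s)\le s$.
\end{proof}

\subsection{Limitations and extensions}

Theorem \ref{thm:sparse} needs some condition on the weights. Take weights $\pm c$ with equal probabilities and $d=2$. At time one a regular graph gives $S(2c)^2/2<1/2$. A graph with in-degrees $1$ and $3$ in equal proportions gives at least $S(c)^2$, which is larger for large $c$.

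Theorem \ref{thm:upper} holds at every edge density. So does the optimality of regular graphs among balanced graphs for $g\ge g_+$. The construction in Theorem \ref{thm:sharp}(i), however, needs room for hubs, and hence a small density $\langle\alpha\rangle=g/\sigma^2$. We have not computed the maximum at a prescribed density.

Even at a prescribed density $\langle\alpha\rangle<1$, regular graphs are not optimal among all directed graphs, for any $g>1$. To see this, choose $m\in(\langle\alpha\rangle,1)$ and let $mn$ nodes form a regular core of rescaled degree $g+\delta$. Give the other nodes rescaled in-degree $g-\delta m/(1-m)$, with all their inputs in the core. The gain is $g$, and the stationary variability is
\[
mR(g+\delta)+(1-m)F\Big(\Big(g-\frac{\delta m}{1-m}\Big)R(g+\delta)\Big).
\]
Since $R'=F'(gR)(R+gR')$, its derivative at $\delta=0$ is $gR'F'(gR)>0$.

Finally, our statements about the network \eqref{eq:NN} take the large-network limit before the long-time limit, as mean-field theory usually does. They do not describe a fixed finite network at infinite time.

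\section{Conclusion}

We have determined the largest variability of a random neural network with a given gain and a given degree imbalance. Two structures are enough to reach it: a regular graph, and a small set of saturated hubs that drives the other neurons. Regular graphs are optimal at all gains when out-degrees are constant. On balanced graphs they are optimal exactly from the gain $g_+$ onwards, and beyond $g_+$ every near-optimal graph is nearly regular. When a positive imbalance is allowed, they are never optimal. These results give the range of validity of the principle proposed in \cite{wg}, and the optimal graphs outside that range.

\end{document}
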